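\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\logeps}{|\!\log\varepsilon|}
\newcommand{\mass}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\calD}{\mathcal D}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\bH}{\mathbb H}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1:}}

\title{Solutions of the Ginzburg-Landau equations concentrating near free boundary and degenerate minimal submanifolds}
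\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
On a closed Riemannian manifold, every nondegenerate null-homologous minimal submanifold of codimension $2$ is the concentration set of a family of solutions of $-\Delta u_\ep+\ep^{-2}(|u_\ep|^2-1)u_\ep=0$. This was proved by Colinet, Jerrard and Sternberg in dimension $3$, and by De Philippis and Pigati in all dimensions.

We improve this theorem in three ways. First, we allow the manifold to have a boundary, which need not be convex, and impose Neumann conditions. This settles the problem of an unstable segment in a domain of $\R^3$, left open by Colinet, Jerrard and Sternberg. Second, we obtain solutions with the same Morse index as the submanifold. Third, we treat degenerate submanifolds: closed Morse-Bott families, and isolated submanifolds with nonzero local homology when the metric and boundary are analytic or the nullity is one. The proof uses neither the heat flow nor the theory of stationary varifolds.

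\section{Introduction}

Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $n\ge3$, whose smooth boundary may be empty. We study solutions $u_\ep:M\to\C$ of
\begin{equation}\label{GL}
-\Delta u_\ep+\frac1{\ep^2}(|u_\ep|^2-1)u_\ep=0\ \text{ in }M,\qquad \pp_{\mathbf n}u_\ep=0\ \text{ on }\pp M .
\end{equation}
They are the critical points of
\[
E_\ep(u):=\frac1{\pi\logeps}\int_M e_\ep(u)\,\vol_g,\qquad e_\ep(u):=\frac12|du|^2+\frac1{4\ep^2}(|u|^2-1)^2 .
\]
The vorticity of $u=u^1+iu^2$ is $Ju:=du^1\wedge du^2$. The Morse index $\ind u$ of a solution is the largest dimension of a real subspace of $H^1(M;\C)$ on which $d^2E_\ep(u)$ is negative definite.

If $E_\ep(u_\ep)$ stays bounded as $\ep\to0$, the concentrated part of the limiting energy is a stationary varifold of codimension $2$. See \cite{LR,BBO} for Euclidean domains, \cite{Stern} for closed manifolds, and \cite{Cheng} for manifolds with convex boundary. Our subject is the inverse problem:
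\begin{center}
{\it Which minimal submanifolds of codimension $2$ are limits of solutions\\ of \eqref{GL}, and what is the Morse index of those solutions?}
\end{center}

Local minimizers of area can be handled by Gamma-convergence \cite{JSon,ABO,MSZ}. Unstable submanifolds have been treated by gluing for the Allen-Cahn equation \cite{PR}, including degeneracy caused by symmetries \cite{CG}, and for the magnetic Ginzburg-Landau system \cite{Brendle,BdP}.

For \eqref{GL} the general results are variational. Jerrard and Sternberg \cite{JSt} considered a nondegenerate segment that crosses a domain of $\R^3$ and meets the boundary orthogonally. They found solutions whose energies converge to its length, but did not locate their vortices. Mesaric \cite{Mes} did the same for closed geodesics. Colinet, Jerrard and Sternberg \cite{CJS} then located the vortices when $M$ is a closed $3$-manifold. The strongest result known to us is that of De Philippis and Pigati \cite{DP}, which covers every nondegenerate minimal submanifold of codimension $2$ that bounds an oriented hypersurface in a closed manifold.

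Both \cite{CJS} and \cite{DP} use the convergence of the Ginzburg-Landau heat flow to a Brakke flow \cite{BOS,Colinet}, together with a rigidity theorem for stationary varifolds. The first tool was not available at a boundary, and for this reason the problem of the segment is left open in \cite{CJS}. The second depends on nondegeneracy. Neither existence theorem gives the Morse index.

Our main result follows. Submanifolds are understood to be compact, oriented and properly embedded. If $\pp M=\varnothing$, ``free boundary minimal'' just means minimal. The remaining terms are defined in Section \ref{sec:2}.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset M$ be a free boundary minimal submanifold of codimension $2$, with $[\Gamma]=0$ in $H_{n-2}(M,\pp M;\Z)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Gamma$ is nondegenerate. Put $q=\ind\Gamma$.
\item[(b)] $\Gamma$ is isolated and has nonzero local homology in degree $q$. In addition, either $M$, $\pp M$ and $g$ are real analytic, or $\Gamma$ has nullity one.
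\item[(c)] $\Gamma$ belongs to a closed Morse-Bott family. Put $q=\ind\Gamma$.
\end{enumerate}
Then for every sufficiently small $\ep>0$ there are a smooth solution $u_\ep$ of \eqref{GL} and a submanifold $\Sigma_\ep$, equal to $\Gamma$ in cases (a) and (b) and to a member of the family in case (c), such that as $\ep\to0$,
\[
\frac1\pi\int_M\omega\wedge Ju_\ep-\int_{\Sigma_\ep}\omega\to0,\qquad
\frac1{\pi\logeps}\int_M\phi\,e_\ep(u_\ep)-\int_{\Sigma_\ep}\phi\to0
\]
for every smooth $(n-2)$-form $\omega$ whose pull-back to $\pp M$ vanishes and every $\phi\in C(M)$. Moreover
\[
\ind\Gamma\le\ind u_\ep\le q .
\]
In particular, $\ind u_\ep=\ind\Gamma$ in cases (a) and (c).
\end{theorem}

Theorem \ref{thm:general} is a more general statement. For the problem of \cite{JSt,CJS} we obtain the following answer.

\begin{corollary}\label{cor}
Let $\Omega\subset\R^3$ be a smooth bounded domain with connected boundary. Let $\Gamma$ be a segment of length $L$, with interior in $\Omega$, that meets $\pp\Omega$ orthogonally at both ends. Let $S_0,S_1$ be the second fundamental forms of $\pp\Omega$ at the ends, signed so as to be positive for a ball. Suppose that the quadratic form
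\begin{equation}\label{chord}
L^{-1}|v_1-v_0|^2-S_0(v_0,v_0)-S_1(v_1,v_1),\qquad v_0,v_1\perp\Gamma,
\end{equation}
is nondegenerate, with index $q$. Then for all small $\ep$ the Neumann problem \eqref{GL} has a solution of Morse index $q$, and the energy and vorticity of these solutions concentrate on $\Gamma$ with multiplicity one.
\end{corollary}

As in \cite{JSt,CJS,DP}, we assign to each map $u$ finitely many coordinates $w=P(u)$ by testing its vorticity against fixed forms. We then compare $E_\ep(u)$ with a reduced area function $f(w)$. The argument has three parts.

\begin{itemize}
\item Section \ref{sec:3} gives a quadratic lower bound for the mass of cycles weakly close to $\Gamma$. It holds uniformly for all nearby integrands for which $\Gamma$ is critical.

\item Section \ref{sec:4} contains the main new idea. The Ginzburg-Landau energy depends linearly on its coefficients. So do the area of $\Gamma$ and its first variation, provided the coefficients are conformal in the two directions normal to $\Gamma$. We may therefore replace a curve of pulled-back coefficients by its tangent line, and apply the Gamma-liminf inequality at a fixed distance along that line in both directions. For approximate critical points this gives
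\[
|\nabla f(w)|\le C\big(E_\ep(u)-f(w)\big)+o(1).
\]
The right side is \emph{linear} in the excess energy. Some additional input of this kind is needed, since Gamma-convergence alone does not locate critical points \cite[Remark 4.5]{JSt}.

\item In Section \ref{sec:5} this estimate isolates a set of maps with vorticity near $\Gamma$. Morse theory on that set produces the solution and bounds its index from above.
\end{itemize}

The method has limits.
\begin{itemize}
\item For an isolated submanifold of nullity at least two in a metric that is only smooth, we need condition (T) of Section \ref{sec:5}, a weak form of the {\L}ojasiewicz inequality. We do not know whether it can be removed.
\item In case (c) we do not identify the member of the family that is selected. Higher multiplicity and singular limits are not considered.
\end{itemize}

\section{Background and notation}\label{sec:2}

The proofs of Lemma \ref{lem:tube}, Theorem \ref{thm:gamma} and Lemma \ref{lem:red} are routine and are given in the Appendix.

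\subsection{Geometric notions regarding a minimal submanifold}

Put $m=n-2$. From now on a \emph{submanifold} $\Gamma$ is nonempty, compact, oriented, embedded and $m$-dimensional. It is transverse to $\pp M$, with $\pp\Gamma=\Gamma\cap\pp M$, and its class in $H_m(M,\pp M;\Z)$ is zero. It need not be connected. We write $|\Gamma|$ for its area. It is \emph{free boundary minimal} if its mean curvature vanishes and it meets $\pp M$ orthogonally.

\begin{lemma}\label{lem:tube}
Let $\Gamma$ be free boundary minimal.

{\bf 1}. There is a smooth $U:M\to\C$ with $U^{-1}(0)=\Gamma$, such that $dU$ is an orientation-preserving conformal isomorphism on each normal plane of $\Gamma$.

{\bf 2}. A neighborhood of $\Gamma$ can be identified with $\Gamma\times D$, where $D\subset\R^2$ is a disc centered at $0$. In the coordinates $(x,y)$ we have $\Gamma=\{y=0\}$, the boundary $\pp M$ corresponds to $\pp\Gamma\times D$, the form $\vol_\Gamma\wedge dy^1\wedge dy^2$ is positive, and $g=g_\Gamma+|dy|^2$ at points of $\Gamma$. If $M,\pp M,g$ are analytic, the coefficients of $g$ extend holomorphically in $y$ near $0$, smoothly in $x$.
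\end{lemma}

Submanifolds near $\Gamma$ are graphs of maps $\eta:\Gamma\to\R^2$, with no boundary condition on $\eta$. The Hessian of area at $\eta=0$ is a quadratic form $Q_\Gamma$ on $H^1(\Gamma;\R^2)$ with principal part $\int|\nabla\eta|^2$. Its index $\ind\Gamma$ and its nullity are finite. We call $\Gamma$ \emph{nondegenerate} if the nullity is zero.

A \emph{closed Morse-Bott family} is a smooth family $(\Gamma^z)_{z\in\calK}$ of distinct oriented free boundary minimal submanifolds, where $\calK$ is a closed connected manifold, such that the normal variation $T_z\calK\to\ker Q_{\Gamma^z}$ is an isomorphism for each $z$. Area and index are constant on such a family. Case (a) of Theorem \ref{thm:main} is case (c) with $\calK$ a point.

\subsection{Forms and currents}

Let $\calD$ be the space of smooth $m$-forms on $M$ whose pull-back to $\pp M$ vanishes. For a linear functional $T$ on $\calD$, set
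\[
\|T\|_*:=\sup\{T(\omega):\omega\in\calD,\ \|\omega\|_{C^2}\le1\}.
\]
Convergence of currents will mean convergence in this norm. Let $\calZ$ be the set of integer multiplicity rectifiable $m$-currents in the interior of $M$ that have finite mass $\mass(T)$ and no boundary there; see \cite{SimonGMT}. We write $\tau$ for the orienting $m$-vector of $T$ and $\|T\|$ for its mass measure. Submanifolds are regarded as elements of $\calZ$.

An \emph{integrand} is a smooth, positively $1$-homogeneous function $F$ on the nonzero simple $m$-vectors of $M$. Its $C^2$ norm is computed on the unit ones. It defines the functional $\bF(T)=\int F(\tau)\,d\|T\|$. Examples are $F_g(\tau)=|\tau|_g$, which gives the mass, and any $\omega\in\calD$. We say that $\Gamma$ is \emph{critical} for $F$ if the first variation of $\bF$ at $\Gamma$ vanishes along every vector field tangent to $\pp M$.

We work in the space $\bH:=H^1(M;\C)\cap L^4(M;\C)$, on which $E_\ep$ is smooth and has bounded sublevel sets. For $u\in\bH$ put
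\[
\bJ u(\omega):=\frac1\pi\int_M\omega\wedge Ju .
\]
The map $u\mapsto\bJ u$ is continuous. If $\Phi$ is an orientation-preserving diffeomorphism of $M$, then $\bJ(u\circ\Phi^{-1})=\Phi_\#\bJ u$.

\subsection{Gamma-limit of the Ginzburg-Landau functional}

For a smooth symmetric bilinear form $a$ on $T^*M$ and a smooth function $b$, define
\[
E_\ep[a,b](u):=\frac1{\pi\logeps}\int_M\Big(\frac12\sum_{l=1}^2a(du^l,du^l)+\frac b{4\ep^2}(|u|^2-1)^2\Big)\vol_g .
\]
This is linear in $(a,b)$, and $E_\ep=E_\ep[g^{-1},1]$. Since $n\ge3$, each positive definite $a$ determines a unique metric $g_a$ with $g_a^{-1}\vol_{g_a}=a\,\vol_g$. Let $\mass_a$ be the mass in that metric. The only fact we need about the limit $\ep\to0$ is the following form of the results of \cite{JSon,ABO}.

\begin{theorem}\label{thm:gamma}
Suppose that $\ep_k\to0$ and that $E_{\ep_k}(u_k)$ is bounded. Then a subsequence of $\bJ u_k$ converges to some $T\in\calZ$. Along any such subsequence,
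\[
\liminf_k E_{\ep_k}[a,b](u_k)\ge\mass_a(T)
\]
whenever $a$ is positive definite and $b>0$.
\end{theorem}

\subsection{Finite-dimensional reductions of the area}

Given $\omega_1,\dots,\omega_d\in\calD$ with $d\ge1$, write
\[
P(T):=(T(\omega_1),\dots,T(\omega_d)),\qquad P(u):=P(\bJ u).
\]
At a free boundary minimal $\Gamma$, the derivative of $P$ along graphs is $dP_\Gamma(\eta)=(\int_\Gamma\iota_\eta d\omega_j)_j$. We call $P$ \emph{coercive at $\Gamma$} if $Q_\Gamma$ is positive definite on $\ker dP_\Gamma$. By Rellich's theorem, this holds if and only if there are $\Lambda>0$ and $\alpha\in(0,1/8)$ such that
\begin{equation}\label{coercive}
\tfrac12Q_\Gamma(\eta)+\Lambda|dP_\Gamma(\eta)|^2\ge2\alpha\|\eta\|_{H^1}^2\qquad\text{for all }\eta .
\end{equation}

A \emph{reduction} consists of such a map $P$, an open set $W\subset\R^d$, and a smooth family of submanifolds $(\Gamma_w)_{w\in W}$ with the following properties, where $f(w):=|\Gamma_w|$.
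\begin{enumerate}
\item[(R1)] $P(\Gamma_w)=w$.
\item[(R2)] $\Gamma_w$ is critical for $\mass-\nabla f(w)\cdot P$.
\item[(R3)] If $\nabla f(w)=0$, so that $\Gamma_w$ is free boundary minimal, then $P$ is coercive at $\Gamma_w$.
\end{enumerate}

\begin{lemma}\label{lem:red}
{\bf 1}. Suppose that $P$ is coercive at $\Gamma$ and that $dP_\Gamma$ is onto $\R^d$. Then $\Gamma$ belongs to a reduction defined near $P(\Gamma)$. Its members are the only $C^{2,1/2}$-small graphs over $\Gamma$ that are critical for $\mass-\mu\cdot P$ with $\mu$ small.

{\bf 2}. In any reduction, the Hessian of $f$ at a critical point $w$ has the same index and nullity as $\Gamma_w$.
\end{lemma}

For a single $\Gamma$ we use the forms of \cite{DP}. Let $\varphi_1,\dots,\varphi_d$ be $L^2$-orthonormal eigenfunctions of $Q_\Gamma$ whose span contains all eigenfunctions with eigenvalue $\le0$. Put $\omega_j=\chi(y)\,(y\cdot\varphi_j(x))\,\vol_\Gamma$, where $\chi$ is a cutoff equal to $1$ near $0$. Lemma \ref{lem:red} gives a reduction with $\Gamma_0=\Gamma$, which we call \emph{standard}.

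We say that $\Gamma$ is \emph{isolated} if $0$ is an isolated critical point of this $f$. Equivalently, no other small graph over $\Gamma$ is free boundary minimal. With $c=|\Gamma|$, the \emph{local homology} of $\Gamma$ is then
\[
H_*\big(\{f<c\}\cup\{0\},\ \{f<c\}\big),
\]
with coefficients in any chosen field. These are the usual critical groups \cite{GM,Chang}. They are not all zero if, for example, $\nabla f$ has nonzero degree at $0$.

\subsection{The equation with a Lagrange multiplier}

We will meet the equation
\begin{equation}\label{mult}
dE_\ep(u)=\nu\cdot dP(u),\qquad u\in\bH,\quad\nu\in\R^d .
\end{equation}
Fix finite-dimensional real subspaces $\bH_1\subset\bH_2\subset\cdots$ whose union is dense in $\bH$.

\begin{lemma}\label{lem:PS}
Fix $\ep\in(0,1)$.

{\bf 1}. Solutions of \eqref{mult} are smooth up to the boundary. If $\nu=0$, they solve \eqref{GL} and satisfy $|u|\le1$.

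{\bf 2}. Let $u_j\in\bH_j$ be bounded in $\bH$, and let $\nu_j\to\nu$. Suppose that the restriction of $dE_\ep(u_j)-\nu_j\cdot dP(u_j)$ to $\bH_j$ tends to $0$ in norm. Then a subsequence converges strongly in $\bH$ to a solution of \eqref{mult}.
\end{lemma}

\begin{proof}
We have $2Ju=d(u^1du^2-u^2du^1)$ and $\omega_j\in\calD$. Integration by parts therefore gives a smooth real $1$-form $\mathsf A$, linear in $\nu$ and with zero normal component on $\pp M$, such that
\begin{equation}\label{potential}
\pi\logeps\,\nu\cdot P(u)=\int_M\langle\mathsf A,u^1du^2-u^2du^1\rangle .
\end{equation}
Thus \eqref{mult} is the Euler-Lagrange equation of
\[
\int_M\tfrac12|du-i\mathsf Au|^2-\tfrac12|\mathsf A|^2|u|^2+\tfrac1{4\ep^2}(|u|^2-1)^2 .
\]
Test it with $\zeta u$, where $\zeta=(1-R/|u|)_+$ and $R^2=1+\ep^2\|\mathsf A\|_\infty^2$. We get
\[
\int_M\zeta|du-i\mathsf Au|^2+|u|\langle d|u|,d\zeta\rangle+\ep^{-2}\zeta|u|^2\big(|u|^2-1-\ep^2|\mathsf A|^2\big)=0 .
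\]
Each term is nonnegative, so $|u|\le R$. Elliptic regularity for the Neumann problem completes part 1.

For part 2, let $u$ be a weak limit. Testing with fixed elements of $\bigcup_i\bH_i$ shows that $u$ solves \eqref{mult}. By \eqref{potential} and Rellich's theorem, $P(u_j)\to P(u)$. Testing the approximate equations with $u_j$, and the limit equation with $u$, now gives
\[
\int_M|du_j|^2+\ep^{-2}|u_j|^4\to\int_M|du|^2+\ep^{-2}|u|^4 .
\]
Both terms are weakly lower semicontinuous, so each converges. Hence $u_j\to u$ strongly.
\end{proof}

\section{A lower bound for cycles near a minimal submanifold}\label{sec:3}

The next proposition is a version of White's strong minimax property \cite{White}. Versions in flat neighborhoods appear in \cite{IM}, with a quadratic remainder and a fixed boundary, and in \cite{DP}. See \cite{JZZ} for related work on free boundary hypersurfaces. We need a free boundary in codimension $2$ and uniformity in the integrand, so we give a direct proof. It uses the known fact that slices of a cycle have bounded variation; see \cite{AK}.

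\begin{proposition}\label{prop:coercive}
Let $\Gamma$ be free boundary minimal, and let $P$ be coercive at $\Gamma$. There are $\rho,\kappa,\Lambda>0$ such that
\begin{equation}\label{lower}
\bF(T)+\Lambda|P(T-\Gamma)|^2\ge\bF(\Gamma)+\kappa\|T-\Gamma\|_*^2
\end{equation}
for every $T\in\calZ$ with $\|T-\Gamma\|_*\le\rho$, and every integrand $F$ with $\|F-F_g\|_{C^2}\le\rho$ for which $\Gamma$ is critical.
\end{proposition}

\begin{proof}
Take $\Lambda$ and $\alpha$ from \eqref{coercive}.

\step{1} We begin with a pointwise inequality.

In this proof, $\tau$ and $\|T\|$ are normalized with an auxiliary metric on $M$ that equals $g_\Gamma+|dy|^2$ near $\Gamma$. Let $\tau_\Gamma(x)$ be the unit $m$-vector orienting $\Gamma$. Near $\Gamma$ we split a unit simple $m$-vector as $\tau=\tau_0\tau_\Gamma+\tau_1+\tau_2$, according to the number of $y$-directions. We identify $\tau_1$ with a linear map $T_x\Gamma\to\R^2$, so that a graph of slope $p$ has $\tau_1=\tau_0p$. Then
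\[
|\tau-\tau_\Gamma|^2=2(1-\tau_0),\qquad|\tau_1|\le|\tau-\tau_\Gamma|,\qquad|\tau_2|\le C|\tau-\tau_\Gamma|^2 .
\]
Put $h=|\tau-\tau_\Gamma|^2+|y|^2$. The function $|\tau|_g-1$ vanishes when $y=0$. Since $\Gamma$ is minimal, its $y$-derivative vanishes when $y=0$ and $\tau=\tau_\Gamma$. By Taylor's theorem,
\[
|\tau|_g-1=\tau_1\cdot B(x)y+R(x,y)+O(|y|h),
\]
with $B(x)$ linear and $R(x,\cdot)$ quadratic. Applying this to graphs, we find that
\begin{equation}\label{Qform}
\tfrac12Q_\Gamma(\eta)=\int_\Gamma\tfrac12|\nabla\eta|^2+\nabla\eta\cdot B\eta+R(x,\eta).
\end{equation}

Let $\lambda=1-4\alpha$ and $\tilde R=R-2\alpha|y|^2-|By|^2/(2\lambda)$. We have $1-\tau_0\ge2\alpha h-2\alpha|y|^2+\frac\lambda2|\tau_1|^2$ and $|\tilde R|(1-\tau_0)\le C|y|^2h$. Completing the square, we can therefore fix $r>0$ such that for $|y|\le r$,
\[
|\tau|_g-\tau_0\ge\alpha h+\tfrac\lambda2|\tau_1+\lambda^{-1}By|^2+\tilde R\,\tau_0 .
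\]
Let $\chi(y)\in[0,1]$ be smooth, supported in $|y|<r$, and equal to $1$ for $|y|\le r/2$. Put $\tilde h=\chi h+1-\chi$. For some $\alpha'>0$ we then have, on all of $M$,
\begin{equation}\label{pointwise}
|\tau|_g-\chi\tau_0\ge\alpha'\tilde h+\tfrac\lambda2\chi|\tau_1+\lambda^{-1}By|^2+\chi\tilde R\,\tau_0 .
\end{equation}
Note that $\tilde h$ is bounded below by a positive constant outside the set $\{|y|\le r/2,\ \tau_0>1/2\}$.

\step{2} Suppose that \eqref{lower} fails with $\rho=\kappa=1/k$, for some $T_k$ and $F_k$ and every $k$. We set up a blow-up argument.

We have $T_k\to\Gamma$ and $\limsup\mass(T_k)\le|\Gamma|$. By lower semicontinuity of mass on open sets, $\|T_k\|$ converges weakly on $M$ to the area measure of $\Gamma$. Also $\int\chi\tau_0\,d\|T_k\|=T_k(\chi\vol_\Gamma)\to|\Gamma|$. Hence
\[
t_k^2:=\int\tilde h\,d\|T_k\|\to0 .
\]
If $t_k=0$, the constancy theorem makes $T_k$ an integer multiple of $\Gamma$ on each component. For large $k$ this forces $T_k=\Gamma$, and then \eqref{lower} holds. So we may assume $t_k>0$.

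Let $\Pi(x,y)=x$. For almost every $x$, the slice of $T_k$ in $\{x\}\times\{|y|<r\}$ is a finite sum of Dirac masses, with integer weights having the sign of $\tau_0$. For smooth $\psi(x,y)$ supported in $|y|<r$, let $[\psi]_k(x)$ be the value of this slice on $\psi(x,\cdot)$. Thus $[\psi]_k\,dx=\Pi_\#(\psi\tau_0\|T_k\|)$. Test $\pp T_k=0$ with $\psi\,\iota_Z\vol_\Gamma$, for vector fields $Z$ supported in the interior of $\Gamma$. This shows that $[\psi]_k\in BV(\Gamma)$, with
\begin{equation}\label{BV}
D[\psi]_k=\Pi_\#\big((\tau_0\nabla_x\psi+\nabla_y\psi\cdot\tau_1)\|T_k\|\big).
\end{equation}
Set $\theta_k=[\chi]_k$ and $\beta_k=[\chi y]_k$. By \eqref{BV} and the Cauchy-Schwarz inequality,
\begin{equation}\label{BVbounds}
|D\theta_k|(\Gamma)\le Ct_k^2,\qquad|D[\chi\tilde R]_k|(\Gamma)\le Ct_k^2,\qquad\|\beta_k\|_{BV}\le Ct_k .
\end{equation}
Moreover, $D\beta_k$ differs from $\Pi_\#(\chi\tau_1\|T_k\|)$ by a measure of mass at most $Ct_k^2$.

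\step{3} We identify the limits of these quantities.

Pass to a subsequence so that $\beta_k/t_k\to\eta$ in $L^1$. For every continuous $Z:\Gamma\to\operatorname{Hom}(T\Gamma,\R^2)$,
\[
\limsup_k\Big|t_k^{-1}\int\chi\,Z\cdot\tau_1\,d\|T_k\|\Big|\le\|Z\|_{L^2(\Gamma)} .
\]
It follows that $\eta\in H^1$. It also follows that $t_k^{-1}\Pi_\#(\chi\tau_1\|T_k\|)$ and $t_k^{-1}D\beta_k$ converge weakly to $\nabla\eta\,dx$ as measures on the compact set $\Gamma$. Since $\int\chi|y|(1-\tau_0)\,d\|T_k\|\le Ct_k^2$, we also have $t_k^{-1}\Pi_\#(\chi y\|T_k\|)\rightharpoonup\eta\,dx$. Use the inequality $|V|^2\ge2t_kZ\cdot V-t_k^2|Z|^2$ and take the supremum over $Z$. This gives
\begin{equation}\label{lsc}
\liminf_kt_k^{-2}\int\chi|\tau_1+\lambda^{-1}By|^2\,d\|T_k\|\ge\int_\Gamma|\nabla\eta+\lambda^{-1}B\eta|^2 .
\end{equation}

The mean of $\theta_k$ on each component of $\Gamma$ tends to $1$, because $T_k\to\Gamma$. So $\theta_k\to1$ in $L^1$, by \eqref{BVbounds}. The set of $x$ whose slice contains a point with $|y|>r/2$ or $\tau_0\le1/2$ has measure at most $Ct_k^2$. At almost every other $x$, the weights are positive integers with sum $\theta_k(x)$. Therefore, outside a set whose measure tends to $0$, the slice is a single unit mass at the point $\beta_k(x)$, and $\chi=1$ there. Consequently
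\begin{equation}\label{L1}
t_k^{-2}(\theta_k-1)\to0,\qquad t_k^{-2}[\chi\tilde R]_k\to\tilde R(x,\eta)
\end{equation}
in measure. Both sequences have bounded total variation, by \eqref{BVbounds}. The Poincar\'e inequality and the compactness of $BV\subset L^1$ show that \eqref{L1} holds in $L^1(\Gamma)$.

\step{4} Next we expand an arbitrary integrand $F$ to first order.

Write $\bF(\operatorname{graph}\xi)=\int_\Gamma L(x,\xi,\nabla\xi)$. Let $L^0,L^y,L^p$ denote $L,\pp_yL,\pp_pL$ at $(x,0,0)$. Near $y=0$ and $\tau=\tau_\Gamma$ we have $F(\tau)=\tau_0L(x,y,\tau_1/\tau_0)$. Elsewhere $\tilde h$ is bounded below. Thus
\[
\big|F(\tau)-\chi\big((L^0+L^y\cdot y)\tau_0+L^p\cdot\tau_1\big)\big|\le C\|F\|_{C^2}\,\tilde h .
\]
Integrating and using \eqref{L1}, we obtain
\begin{equation}\label{expand}
\bF(T_k)-\bF(\Gamma)=\int_\Gamma L^y\cdot\beta_k\,dx+\int_\Gamma L^p\cdot D\beta_k+O(\|F\|_{C^2}t_k^2).
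\end{equation}
Taking $F\in\calD$ gives
\begin{equation}\label{Plimit}
\|T_k-\Gamma\|_*\le Ct_k,\qquad t_k^{-1}P(T_k-\Gamma)\to dP_\Gamma(\eta).
\end{equation}
Now take $F=F_k-F_g$, for which $\Gamma$ is critical. The sum of the two integrals in \eqref{expand} vanishes when $\beta_k$ is replaced by any smooth map on $\Gamma$. By strict approximation in $BV$, it vanishes for $\beta_k$ as well. Hence
\begin{equation}\label{Fk}
\bF_k(T_k)-\bF_k(\Gamma)=\mass(T_k)-|\Gamma|+o(t_k^2).
\end{equation}

\step{5} Finally,
\[
\mass(T_k)-|\Gamma|=\int(|\tau|_g-\chi\tau_0)\,d\|T_k\|+\int_\Gamma(\theta_k-1).
\]
Combining \eqref{Qform}, \eqref{pointwise}, \eqref{lsc}, \eqref{L1}, \eqref{Plimit} and \eqref{Fk}, we find
\begin{multline*}
\liminf_kt_k^{-2}\big(\bF_k(T_k)-\bF_k(\Gamma)+\Lambda|P(T_k-\Gamma)|^2\big)\\
\ge\alpha'+\tfrac12Q_\Gamma(\eta)-2\alpha\|\eta\|_{H^1}^2+\Lambda|dP_\Gamma(\eta)|^2\ge\alpha' .
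\end{multline*}
But by the choice of $T_k$ and by \eqref{Plimit}, the expression under the $\liminf$ is at most $C/k$. This is a contradiction.
\end{proof}

\section{Finding good deformations}\label{sec:4}

Fix a reduction and a critical point $w_0$ of $f$. Put $\Gamma=\Gamma_{w_0}$, and use the coordinates of Lemma \ref{lem:tube} near $\Gamma$. For $w$ in a small closed ball $B_0$ centered at $w_0$, the submanifold $\Gamma_w$ is the graph of a map $\xi_w$ that is smooth in $(w,x)$. We write $\pp_i=\pp/\pp w_i$.

\subsection{A $d$-parameter family of diffeomorphisms}

Call a symmetric form $a$ on $T^*M$ \emph{adapted} if the matrix $(a(dy^k,dy^l))_{k,l=1,2}$ is a multiple of the identity at each point of $\Gamma$. The adapted forms make up a vector space, which contains $g^{-1}$.

\begin{lemma}\label{lem:linear}
For positive definite adapted $a$, both $\mass_a(\Gamma)$ and the first variation of $\mass_a$ at $\Gamma$ are linear in $a$.
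\end{lemma}

\begin{proof}
Write $\vol_g=j(x,y)\,\vol_\Gamma\wedge dy^1\wedge dy^2$. Let $G(\eta)$ be the matrix with entries $a(dy^k-d\eta^k,dy^l-d\eta^l)$, evaluated at $(x,\eta(x))$. The coarea formula for the map $y-\eta(x)$ gives
\[
\mass_a(\operatorname{graph}\eta)=\int_\Gamma\sqrt{\det G(\eta)}\;j(x,\eta).
\]
At positive multiples of the identity, the functions $\sqrt{\det G}$ and $\frac12\operatorname{tr}G$ of a symmetric $2\times2$ matrix agree to first order. So the value and the first variation at $\eta=0$ are those of $\int_\Gamma\frac12\operatorname{tr}G(\eta)\,j(x,\eta)$, which is linear in $a$.
\end{proof}

Let $A_w(x)$ be the positive square root of the Gram matrix, for $g$, of the two covectors $dy^k-d\xi_w^k$ at $(x,\xi_w(x))$. Then $A_{w_0}=I$. With a fixed cutoff $\chi$ equal to $1$ near $0$, define
\[
\Phi_w(x,y):=\big(x,\ y+\chi(y)\,(\xi_w(x)+(A_w(x)-I)y)\big),
\]
and extend $\Phi_w$ by the identity. If $B_0$ is small, these maps form a smooth family of diffeomorphisms of $M$, with $\Phi_{w_0}=\mathrm{id}$ and $\Phi_w(\Gamma)=\Gamma_w$.

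Along $\Gamma$ we have $\Phi_w^*(dy-d\xi_w)=A_w\,dy$. Hence $dy^1,dy^2$ are orthonormal there for the metric $\Phi_w^*g$. Define
\[
b_w:=\frac{\vol_{\Phi_w^*g}}{\vol_g},\qquad a_w:=b_w\,(\Phi_w^*g)^{-1},\qquad\omega^w:=\sum_j\pp_jf(w)\,\Phi_w^*\omega_j .
\]
Then $a_w$ is adapted, $g_{a_w}=\Phi_w^*g$, and
\begin{equation}\label{pullback}
E_\ep(v\circ\Phi_w^{-1})=E_\ep[a_w,b_w](v).
\end{equation}
For every $w\in B_0$ we have $\mass_{a_w}(\Gamma)=f(w)$, and by (R2), $\Gamma$ is critical for $\mass_{a_w}-\omega^w$. By Lemma \ref{lem:linear}, these are linear relations among $a_w$, $f(w)$ and $\omega^w$. We may therefore differentiate them in $w$. Whenever $a_w+t\pp_ia_w$ is positive definite, we conclude that
\begin{equation}\label{tangent}
\begin{gathered}
\mass_{a_w+t\pp_ia_w}(\Gamma)=f(w)+t\,\pp_if(w),\\
\Gamma\text{ is critical for }\ \mass_{a_w+t\pp_ia_w}-(\omega^w+t\,\pp_i\omega^w).
\end{gathered}
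\end{equation}
These statements are exact, with no error of order $t^2$.

\subsection{The slope of the area is controlled by the excess energy}

Comparing the slope of $E_\ep$ with that of its limit along domain variations is an idea familiar from \cite{SS}. The point of the next result is that the excess energy need not tend to zero, and that it enters linearly.

\begin{proposition}\label{prop:slope}
Let $K\subset W$ be a compact set of critical points of $f$. There are a neighborhood $W_1$ of $K$ and constants $\rho_1,\kappa_1,C_1>0$ with the following property. Suppose that $\ep_k\to0$, $E_{\ep_k}(u_k)\to\calE<\infty$ and $\bJ u_k\to T$, where
\[
w:=P(T)\in W_1,\qquad\|T-\Gamma_w\|_*\le\rho_1 .
\]
Then
\begin{equation}\label{value}
\calE\ge f(w)+\kappa_1\|T-\Gamma_w\|_*^2 .
\end{equation}
If, in addition, $dE_{\ep_k}(u_k)=\nu_k\cdot dP(u_k)$ with $\nu_k\to\nu$, then
\begin{equation}\label{slope}
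|\nabla f(w)|\le C_1\big(|\nu|+\calE-f(w)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $K$ is compact, it is enough to treat a small ball $W_1\subset B_0$ about one critical point $w_0$. Let $\rho,\kappa,\Lambda$ be given by Proposition \ref{prop:coercive} for $\Gamma=\Gamma_{w_0}$.

Recall that $a_{w_0}=g^{-1}$, $b_{w_0}=1$ and $\omega^{w_0}=0$. We can therefore choose $W_1$ and $t_0>0$ so that the following hold for $w\in W_1$, $|t|\le t_0$ and all $i$. The coefficients $a_w+t\pp_ia_w$ and $b_w+t\pp_ib_w$ are positive. The integrand in \eqref{tangent} is within $\rho$ of $F_g$ in $C^2$. Push-forward by $\Phi_w$ changes $\|\cdot\|_*$ by at most a factor $2$. We take $\rho_1\le\rho/2$.

Put $v_k=u_k\circ\Phi_w$. Then $\bJ v_k\to T':=(\Phi_w^{-1})_\#T$, and $\|T'-\Gamma\|_*\le2\rho_1$. Since $P(T)=w=P(\Gamma_w)$,
\begin{equation}\label{constraint}
(T'-\Gamma)(\Phi_w^*\omega_j)=0\qquad\text{for all }j .
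\end{equation}
Hence $|P(T'-\Gamma)|\le C|w-w_0|\,\|T'-\Gamma\|_*$. After shrinking $W_1$, we have $\Lambda|P(T'-\Gamma)|^2\le\frac\kappa2\|T'-\Gamma\|_*^2$. It also follows from \eqref{constraint} that $(T'-\Gamma)(\omega^w)=0$, and that
\[
|(T'-\Gamma)(\pp_i\omega^w)|=\Big|\sum_j\pp_jf(w)\,(T'-\Gamma)(\pp_i\Phi_w^*\omega_j)\Big|\le C\rho_1|\nabla f(w)| .
\]

The numbers $E_{\ep_k}[\pp_ia_w,\pp_ib_w](v_k)$ are bounded. Pass to a subsequence along which they converge, and call the limits $D_i$. Apply Theorem \ref{thm:gamma} to $v_k$ with the coefficients $(a_w+t\pp_ia_w,\,b_w+t\pp_ib_w)$. Then apply Proposition \ref{prop:coercive} to the integrand in \eqref{tangent}. For $|t|\le t_0$ this yields
\begin{align*}
\calE+tD_i&\ge\mass_{a_w+t\pp_ia_w}(T')\\
&\ge f(w)+t\,\pp_if(w)-C|t|\rho_1|\nabla f(w)|+\tfrac\kappa2\|T'-\Gamma\|_*^2 .
\end{align*}
The choice $t=0$ proves \eqref{value} with $\kappa_1=\kappa/8$. The choices $t=\pm t_0$ give
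\begin{equation}\label{twosided}
|D_i-\pp_if(w)|\le t_0^{-1}(\calE-f(w))+C\rho_1|\nabla f(w)| .
\end{equation}

Now suppose that $u_k$ solves \eqref{mult} with multiplier $\nu_k$. By Lemma \ref{lem:PS} it is smooth. So $w'\mapsto v_k\circ\Phi_{w'}^{-1}$ is a smooth map into $\bH$, equal to $u_k$ at $w'=w$. Differentiating $E_{\ep_k}$ and $P$ along this map, and using \eqref{pullback}, we get
\[
E_{\ep_k}[\pp_ia_w,\pp_ib_w](v_k)=\sum_j\nu_{k,j}\,\bJ v_k(\pp_i\Phi_w^*\omega_j).
\]
Thus $|D_i|\le C|\nu|$. If $\rho_1$ is small, the last term of \eqref{twosided} can be absorbed, and \eqref{slope} follows.
\end{proof}

\subsection{Maps without excess energy}

Part 3 below is a lower bound for the index by second inner variations. Bounds of this kind are due to Le \cite{Le} and Marx-Kuo \cite{MK}.

\begin{lemma}\label{lem:noexcess}
There are maps $v_\ep\in\bH$ such that
\begin{equation}\label{noexcess}
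\bJ v_\ep\to\Gamma,\qquad E_\ep(v_\ep)\to|\Gamma| .
\end{equation}
For any maps satisfying \eqref{noexcess} along a sequence $\ep\to0$, the following hold.

{\bf 1}. The measures $(\pi\logeps)^{-1}e_\ep(v_\ep)\vol_g$ converge weakly to the area measure of $\Gamma$.

{\bf 2}. The functions $f_\ep(w):=E_\ep(v_\ep\circ\Phi_w^{-1})$ converge to $f$ in $C^2(B_0)$.

{\bf 3}. If the $v_\ep$ solve \eqref{GL}, then $\ind v_\ep\ge\ind\Gamma$ for small $\ep$.
\end{lemma}

\begin{proof}
Take $v_\ep=U/\max\{|U|,\ep\}$, with $U$ from Lemma \ref{lem:tube}. By the coarea formula, $\bJ v_\ep$ is the average of the level sets $U^{-1}(z)$ over $|z|<\ep$. So $\bJ v_\ep\to\Gamma$. On $\{|U|\le\ep\}$, which has volume $O(\ep^2)$, we have $e_\ep(v_\ep)\le C\ep^{-2}$. Elsewhere near $\Gamma$, the conformality of $dU$ gives $e_\ep(v_\ep)\le\frac12|y|^{-2}+C|y|^{-1}$. Away from $\Gamma$ the density is bounded. Hence $E_\ep(v_\ep)\le|\Gamma|+C/\logeps$, and Theorem \ref{thm:gamma} gives \eqref{noexcess}.

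Now assume only \eqref{noexcess}. Let $a$ be adapted and positive definite, and let $b>0$. For a large constant $R$, Theorem \ref{thm:gamma} applies both to $(a,b)$ and to $(Rg^{-1}-a,R-b)$. The two energies add up to $RE_\ep(v_\ep)$, which tends to $R|\Gamma|$. By Lemma \ref{lem:linear}, the two lower bounds also add up to $R|\Gamma|$. Therefore
\[
E_\ep[a,b](v_\ep)\to\mass_a(\Gamma).
\]
Taking $(a,b)=(\phi g^{-1},\phi)$ for smooth $\phi>0$ proves part 1. Taking $(a,b)=(a_w,b_w)$ shows that $f_\ep\to f$ pointwise. By \eqref{pullback}, the functions $f_\ep$ are bounded in $C^3(B_0)$, and part 2 follows.

If $dE_\ep(v_\ep)=0$, the Hessian of $f_\ep$ at $w_0$ is the pull-back of $d^2E_\ep(v_\ep)$ under the differential of $w\mapsto v_\ep\circ\Phi_w^{-1}$. Part 3 now follows from part 2 and Lemma \ref{lem:red}.
\end{proof}

\section{Proof of the main result}\label{sec:5}

Consider a reduction, and a compact set $K\subset W$ of critical points of $f$ on which $f$ equals a constant $c$. We use two conditions, which involve only the function $f$.

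\begin{enumerate}
\item[(T)] For every $C>0$, every neighborhood of $K$ contains a compact neighborhood $N$ of $K$ such that $|\nabla f|>C\,(c-f)_+$ on $\pp N$.

\item[(L)] There are a point $w_0\in K$, an open neighborhood $W_0\subset W$ of $K$, a number $\delta_0>0$ and a coefficient field with the following property. Every ball about $w_0$ contains a singular $q$-chain $\sigma$, with $f\le c$ on $\sigma$ and $f<c$ on $\pp\sigma$, whose class in
\[
H_q\big(W_0\cap\{f<c+\delta_0\},\ W_0\cap\{f<c\}\big)
\]
is nonzero.
\end{enumerate}

\begin{theorem}\label{thm:general}
Assume (T) and (L). Then for all small $\ep>0$ there are a smooth solution $u_\ep$ of \eqref{GL} and a point $w_\ep\in K$ such that
\[
\|\bJ u_\ep-\Gamma_{w_\ep}\|_*\to0,\qquad E_\ep(u_\ep)\to c,\qquad\min_{w\in K}\ind\Gamma_w\le\ind u_\ep\le q .
\]
The difference between $(\pi\logeps)^{-1}e_\ep(u_\ep)\vol_g$ and the area measure of $\Gamma_{w_\ep}$ tends weakly to zero.
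\end{theorem}

Theorem \ref{thm:main} follows from this result and the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:cases}
In each case of Theorem \ref{thm:main} there are a reduction and a set $K$ satisfying (T) and (L), with the stated $q$. The set $\{\Gamma_w:w\in K\}$ is $\{\Gamma\}$ in cases (a) and (b), and is the given family in case (c).
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $W_1,\rho_1,\kappa_1,C_1$ be given by Proposition \ref{prop:slope}, and fix $r>0$. In Steps 1--5 we find, for every small $\ep$, a solution of index at most $q$ whose distance from the desired configuration is controlled by $r$.

\step{1} We choose the constants.

By (T), there is a compact neighborhood $N\subset W_0\cap W_1$ of $K$ on which
\[
\operatorname{dist}(\cdot,K)\le r,\qquad|f-c|\le\min\{r,\kappa_1\rho_1^2/4\},
\]
and such that $|\nabla f|>C_1(c-f)_+$ on $\pp N$. By continuity, there are $\mu>0$ and a compact set $S\subset N\setminus K$, which is a neighborhood of $\pp N$ in $N$, such that
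\begin{equation}\label{shell}
|\nabla f|\ge C_1(c-f)_++\mu\qquad\text{on }S .
\end{equation}
Choose a smooth $\vartheta:\R^d\to[0,2]$ with $\vartheta=0$ on the open set $N\setminus S$ and $\vartheta=2$ on $\pp N$.

Let $B_0\subset N\setminus S$ be a closed ball about $w_0$ as in Section \ref{sec:4}. Let $\sigma$ be a chain in $B_0$ given by (L). Finally, choose $\delta>0$ so small that
\begin{equation}\label{delta}
\begin{gathered}
2\delta<\min\{\delta_0,\ r,\ \kappa_1\rho_1^2/4\},\qquad2\delta\,C_1(1+\|\nabla\vartheta\|_\infty)<\mu,\\
f\le c-2\delta\quad\text{on }\pp\sigma .
\end{gathered}
\end{equation}

\step{2} Consider the closed bounded set
\[
\calO_\ep:=\{u\in\bH:\ P(u)\in N,\ \ \|\bJ u-\Gamma_{P(u)}\|_*\le\rho_1,\ \ E_\ep(u)\le c+2\delta\}.
\]
We claim that the following hold for all small $\ep$.
\begin{enumerate}
\item[(i)] $E_\ep(u)\ge f(P(u))+\kappa_1\|\bJ u-\Gamma_{P(u)}\|_*^2-\delta/2$ for every $u\in\calO_\ep$.
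\item[(ii)] No $u\in\calO_\ep$ with $P(u)\in S$ solves \eqref{mult} with $|\nu|\le2\delta\|\nabla\vartheta\|_\infty$.
\end{enumerate}
Suppose that one of them fails along a sequence $\ep_k\to0$. By Theorem \ref{thm:gamma}, a subsequence of the offending maps satisfies the hypotheses of Proposition \ref{prop:slope}. A failure of (i) contradicts \eqref{value}. A failure of (ii) gives, by \eqref{slope} and \eqref{shell}, a point $w\in S$ with
\[
C_1(c-f(w))_++\mu\le C_1\big(2\delta\|\nabla\vartheta\|_\infty+c+2\delta-f(w)\big).
\]
This contradicts \eqref{delta}, and the claim is proved.

From (i) and \eqref{delta} we also obtain
\begin{equation}\label{inside}
\kappa_1\|\bJ u-\Gamma_{P(u)}\|_*^2<\min\{3r,\ \kappa_1\rho_1^2\}\qquad\text{for }u\in\calO_\ep .
\end{equation}

\step{3} For fixed small $\ep$, we build a pair of sets in $\bH_j$ to which Morse theory applies. The construction is modeled on that of Gromoll and Meyer \cite{GM}.

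By Sard's theorem, there is an affine function $p_j$ on $\bH_j$, whose constant term and linear part have norm at most $1/j$, such that $E^j:=E_\ep+p_j$ is a Morse function on $\bH_j$ with $c\pm\delta$ as regular values. Take $j$ so large that $|p_j|<\delta/2$ on $\calO_\ep\cap\bH_j$. Put $G^j:=E^j+2\delta\,\vartheta\circ P$, and define
\begin{gather*}
X:=\{u\in\calO_\ep\cap\bH_j:G^j(u)\le c+\delta\},\\
Y:=X\cap\{E^j\le c-\delta\},\qquad Z:=X\cap\{E^j\ge c-\delta\}.
\end{gather*}
On the compact set $Z$ we have $\vartheta\circ P\le1$, so that $P\notin\pp N$. We also have $E_\ep<c+2\delta$ there. Together with \eqref{inside}, this shows that $Z$ lies in the interior of $\calO_\ep\cap\bH_j$ in $\bH_j$.

If $j$ is large, no convex combination of $dE^j(u)$ and $dG^j(u)$ vanishes at a point $u\in Z$ with $P(u)\in S$. Otherwise Lemma \ref{lem:PS} would produce a limit that violates (ii). Near each of the remaining points of $Z$ we have $G^j=E^j$. In particular, the critical points of $E^j$ in $Z$ are interior points of $Z$, and there are finitely many of them.

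At any other point of $Z$, there is a vector on which $dE^j$ and $dG^j$ are both negative. A partition of unity gives a vector field $V$, compactly supported in the interior of $\calO_\ep\cap\bH_j$, with three properties:
\begin{itemize}
\item $dE^j(V)\le0$ and $dG^j(V)\le0$ everywhere;
\item both inequalities are strict at the noncritical points of $Z$;
\item $V=-\nabla E^j$ near the critical points in $Z$.
\end{itemize}
The forward flow of $V$ preserves $X$. So the usual deformation and handle attachment arguments \cite[Chapter I]{Chang} apply to the sets $X\cap\{E^j\le s\}$ for $c-\delta\le s\le c+\delta$. Up to homotopy, $X$ is obtained from $Y$ by attaching one cell for each critical point in $Z$, of dimension equal to its index. In particular,
\begin{equation}\label{morse}
H_q(X,Y)\ne0\quad\Longrightarrow\quad E^j\text{ has a critical point of index $q$ in }Z .
\end{equation}

\step{4} We show that $H_q(X,Y)\ne0$.

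Let $v_\ep$ satisfy \eqref{noexcess} for $\Gamma_{w_0}$. The map $w\mapsto v_\ep\circ\Phi_w^{-1}$ is continuous from $B_0$ to $\bH$. By Lemma \ref{lem:noexcess}, uniformly in $w\in B_0$,
\[
E_\ep(v_\ep\circ\Phi_w^{-1})\to f(w),\qquad\bJ(v_\ep\circ\Phi_w^{-1})=(\Phi_w)_\#\bJ v_\ep\to\Gamma_w .
\]
For fixed $\ep$ and large $j$, this map can be approximated uniformly, as closely as we wish, by a continuous map $\gamma:B_0\to\bH_j$. So if $\ep$ is small and then $j$ is large, the quantities
\[
|E^j(\gamma(w))-f(w)|,\qquad\|\bJ\gamma(w)-\Gamma_w\|_*,\qquad|P(\gamma(w))-w|
\]
are uniformly as small as we wish. In particular $P(\gamma(w))\in N\setminus S$. By \eqref{delta}, $\gamma$ maps $\sigma$ into $X$ and $\pp\sigma$ into $Y$.

By (i), we have $f\circ P<E^j+\delta$ on $X$. Hence $P$ is a map of pairs
\[
(X,Y)\to\big(W_0\cap\{f<c+\delta_0\},\ W_0\cap\{f<c\}\big).
\]
Both target sets are open, and $P\circ\gamma$ is close to the identity. The straight-line homotopy therefore shows that $P_*\gamma_*[\sigma]=[\sigma]$. This class is nonzero by (L), so $\gamma_*[\sigma]\ne0$.

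\step{5} We let $j\to\infty$.

By \eqref{morse}, for each large $j$ there is a critical point $u_j\in Z$ of $E^j$ with index $q$. By Lemma \ref{lem:PS}, a subsequence converges strongly to a smooth solution $u\in\calO_\ep$ of \eqref{GL}. By \eqref{inside} and Step 1,
\begin{equation}\label{rbounds}
|E_\ep(u)-c|\le r,\qquad\operatorname{dist}(P(u),K)\le r,\qquad\kappa_1\|\bJ u-\Gamma_{P(u)}\|_*^2\le3r .
\end{equation}
Suppose that $\ind u>q$. By density, $d^2E_\ep(u)$ is negative definite on a $(q+1)$-dimensional subspace of some $\bH_i$. The same is then true of $d^2E^j(u_j)=d^2E_\ep(u_j)$ for large $j$ in the subsequence. This is impossible, so $\ind u\le q$.

\step{6} For each $r>0$ and every $\ep<\ep_1(r)$ we now have a solution of index at most $q$ satisfying \eqref{rbounds}. Let $r=r(\ep)$ tend to $0$ slowly enough, and call the resulting solutions $u_\ep$. Let $w_\ep$ be a point of $K$ nearest to $P(u_\ep)$. Then $E_\ep(u_\ep)\to c$ and $\|\bJ u_\ep-\Gamma_{w_\ep}\|_*\to0$.

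Every sequence $\ep\to0$ has a subsequence along which $w_\ep$ converges to some $w\in K$. Along it, $u_\ep$ satisfies \eqref{noexcess} for $\Gamma_w$. Parts 1 and 3 of Lemma \ref{lem:noexcess} give the remaining conclusions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\pp\Omega$ is connected, Lefschetz and Alexander duality give $H_1(\overline\Omega,\pp\Omega;\Z)=0$. The second variation of length is
\[
Q_\Gamma(\eta)=\int_0^L|\eta'|^2-S_0(\eta(0),\eta(0))-S_1(\eta(L),\eta(L)).
\]
The fields that vanish at both ends form a positive subspace. Its $Q_\Gamma$-orthogonal complement consists of the affine fields, on which $Q_\Gamma$ equals \eqref{chord}. So $\Gamma$ is nondegenerate with index $q$, and Theorem \ref{thm:main}(a) applies.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:tube}}

The metric and the orientations make the normal bundle of $\Gamma$ a complex line bundle. Pull it back to a tubular neighborhood. Its tautological section trivializes it away from $\Gamma$, so both the bundle and the section extend to $M$. The first Chern class of the extension is the Lefschetz dual of $[\Gamma]$, which is zero. The bundle is therefore trivial, and the section becomes the required function $U$.

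In particular, $\Gamma$ has a positive orthonormal normal frame $\Xi_1,\Xi_2$. Extend $M$ slightly past its boundary, and let $s$ be the signed distance to $\pp M$. For $x\in\Gamma$ near $\pp\Gamma$ and small $y$, the implicit function theorem gives $h(x,y)=O(|y|^2)$ such that
\[
s\big(\exp_x(y\cdot\Xi+h\nabla s)\big)=s(x)+ds(y\cdot\Xi).
\]
Since $\Gamma$ is orthogonal to $\pp M$, the right side equals $s(x)(1+O(|y|))$. Let $\zeta(x)$ be a cutoff that equals $1$ near $\pp\Gamma$ and is supported where $h$ is defined. Then
\[
(x,y)\mapsto\exp_x(y\cdot\Xi+\zeta h\nabla s)
\]
gives the required coordinates. For analytic data, $\exp$ and $s$ are analytic, so this map is analytic in $y$ in the stated sense.\qed

\subsection{Proof of Theorem \ref{thm:gamma}}

We use \cite[Theorem 1.1(i)]{ABO} in the following form. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $b_0>0$ be a constant, and suppose that the Euclidean energies $E_{\ep_k}[I,b_0](u_k)$ on $\Omega$ are bounded. Then, along a subsequence, there is an integer multiplicity rectifiable boundary $T$ in $\Omega$ such that $\bJ u_k-T=\pp S_k$ in $\Omega$, with $\mass(S_k)\to0$. Moreover, the lower limit of the energies is at least $\mass(T)$.

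Apply this in finitely many coordinate balls and half-balls that cover $M$. The local limits define a current $T\in\calZ$. By a partition of unity, it suffices to estimate $(\bJ u_k-T)(\omega)$ for $\omega\in\calD$ supported in one chart.

In a ball the estimate is immediate. In a half-ball $\{s>0\}$, the condition $\omega\in\calD$ gives $|ds\wedge\omega|\le Cs\|\omega\|_{C^1}$. Let $\zeta$ vanish near $0$ and equal $1$ on $[1,\infty)$. Then
\[
|d(\zeta(s/t)\,\omega)|\le C\|\omega\|_{C^1}\qquad\text{uniformly in }t>0 .
\]
Testing with $\zeta(s/t)\omega$ and letting $t\to0$, we obtain $|(\bJ u_k-T)(\omega)|\le C\|\omega\|_{C^1}\mass(S_k)$. Hence $\|\bJ u_k-T\|_*\to0$.

For the lower bound, let $\mu$ be any weak limit of the energy measures of $E_{\ep_k}[a,b](u_k)$. Given $t>0$, each interior point has coordinates in which $g_a$ is within a factor $1+t$ of the Euclidean metric. On each small ball $B$ in these coordinates, the Euclidean result with a suitable $b_0$ shows that $\mu(\overline B)$ is at least $(1-Ct)$ times the $g_a$-mass of $T$ in $B$. The Besicovitch covering theorem, followed by $t\to0$, gives $\mu(M)\ge\mass_a(T)$.\qed

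\subsection{Proof of Lemma \ref{lem:red}}

We look for $(\xi,\mu)\in C^{2,1/2}(\Gamma;\R^2)\times\R^d$ such that the graph of $\xi$ is critical for $\mass-\mu\cdot P$ and satisfies $P(\operatorname{graph}\xi)=w$. This is an elliptic system with natural boundary conditions, together with $d$ scalar equations. Its linearization at $(0,0)$ is Fredholm of index zero.

An element $(\eta,\mu)$ of the kernel satisfies $Q_\Gamma(\eta,\cdot)=\mu\cdot dP_\Gamma$ and $dP_\Gamma(\eta)=0$. Thus $Q_\Gamma(\eta)=0$, and coercivity gives $\eta=0$. Surjectivity of $dP_\Gamma$ then gives $\mu=0$. The implicit function theorem provides a locally unique solution $(\xi_w,\mu_w)$, which is smooth in $(w,x)$ by elliptic regularity. Differentiating $|\Gamma_w|$ shows that $\mu_w=\nabla f(w)$. Property (R3) holds near $P(\Gamma)$ because \eqref{coercive} is an open condition. This proves part 1.

For part 2, let $\Gamma=\Gamma_w$, and let $\eta_v$ be the variation field of the family in the direction $v\in\R^d$. Differentiating (R1) and (R2) gives
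\[
dP_\Gamma(\eta_v)=v,\qquad Q_\Gamma(\eta_v,\cdot)=(D^2f(w)v)\cdot dP_\Gamma .
\]
So $H^1$ is the $Q_\Gamma$-orthogonal direct sum of $\ker dP_\Gamma$ and $\{\eta_v:v\in\R^d\}$. The form $Q_\Gamma$ is positive on the first summand and equals $D^2f(w)$ on the second.\qed

\subsection{Proof of Lemma \ref{lem:cases}}

Condition (T) holds whenever $f$ has no other critical points near $K$ and
\begin{equation}\label{loj}
|f-c|^\beta\le C|\nabla f|\quad\text{near }K,\qquad\text{for some }\beta\in(0,1).
\end{equation}
Indeed, any sufficiently small compact neighborhood $N$ of $K$ will then do.

\medskip\noindent{\bf Case (b).} Use the standard reduction, with $K=\{0\}$.

For analytic data, the area integrand of a graph is analytic in $(\xi,\nabla\xi)$ by Lemma \ref{lem:tube}, and $P$ is linear on small graphs. The system solved in the proof of Lemma \ref{lem:red} is then given by an analytic map between H\"older spaces. Hence $f$ is analytic, and \eqref{loj} is {\L}ojasiewicz's inequality. This is the argument of Simon \cite{Simon83}.

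Suppose instead that the nullity is one. Condition (T) does not depend on the choice of coordinates. By the splitting lemma \cite{GM} we may write
\[
f=c-|z^-|^2+|z^+|^2+k(t),\qquad t\in\R,
\]
where $k(0)=0$ and $k'(t)\ne0$ for small $t\ne0$. With $z=(z^-,z^+)$, we have $2|\nabla f|\ge|z|+|k'|$ and $(c-f)_+\le|z|^2+|k|$. Given $C$, there are arbitrarily small $t_-<0<t_+$ with $|k'(t_\pm)|>2C|k(t_\pm)|$. Otherwise Gronwall's inequality would make $k$ vanish on one side of $0$. Choose $s<1/(4C)$ small, and then choose $t_\pm$ so small that $4C|k|<s$ on $[t_-,t_+]$. The set $N=\{|z|\le s\}\times[t_-,t_+]$ satisfies (T).

To prove (L), choose $s$ so that $0$ is the only critical point in $\overline B_{2s}\subset W$. Put $W_0=B_s$ and $w_0=0$. Choose $\delta_0$ so that $f$ drops by more than $2\delta_0$ along every negative gradient line that crosses $B_{2s}\setminus B_s$. Gradient lines starting in $W_0\cap\{f<c+\delta_0\}$ then stay in $B_{2s}$ as long as $f\ge c$. Stopping them at level $c$ defines a continuous map, by the second deformation lemma \cite[Chapter I]{Chang}. Following the flow for a further short time, we obtain a map of pairs
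\[
\big(W_0\cap\{f<c+\delta_0\},\ W_0\cap\{f<c\}\big)\to\big(\{f<c\}\cup\{0\},\ \{f<c\}\big).
\]
On $W_0\cap(\{f<c\}\cup\{0\})$ it is homotopic to the inclusion, as a map of pairs. By excision, a nonzero local homology class has a representative $\sigma$ in every ball about $0$. The map above sends $[\sigma]$ to that nonzero class, which proves (L).

\medskip\noindent{\bf Cases (a) and (c).} We first choose one map $P$ for the whole family.

Coercivity at $\Gamma^z$ is an open condition in $z$ and in the forms, by \eqref{coercive}. It persists when more forms are added. Taking the standard forms of finitely many members, we obtain a map $P$ that is coercive at every $\Gamma^z$. Then $z\mapsto P(\Gamma^z)$ is an immersion, because a nonzero element of $\ker Q_{\Gamma^z}$ cannot lie in $\ker dP_{\Gamma^z}$. Distinct members are separated by forms in $\calD$. By compactness, adding finitely many forms makes this immersion an embedding. Let $d$ be the total number of forms.

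Next we perturb the forms so that every $dP_{\Gamma^z}$ is onto. For each $z$, the functionals $\eta\mapsto\int_{\Gamma^z}\iota_\eta d\omega$ with $\omega\in\calD$ form an infinite-dimensional space. By compactness, there is a finite-dimensional subspace $\calD_0\subset\calD$ that produces at least $d+\dim\calK$ independent functionals at every $z$. Consider the triples
\[
(z,\lambda,\omega')\in\calK\times S^{d-1}\times\calD_0^d
\]
for which $\sum_j\lambda_j(\omega_j+\omega_j')$ produces the zero functional at $z$. Locally they lie in a submanifold of codimension $d+\dim\calK$. This exceeds the dimension of $\calK\times S^{d-1}$, so their projection to $\calD_0^d$ has measure zero. A small $\omega'$ outside this projection gives surjectivity everywhere, and preserves coercivity and embeddedness.

Put $K=\{P(\Gamma^z):z\in\calK\}$. Lemma \ref{lem:red} gives a reduction near each point of $K$. By the uniqueness statement in that lemma and the compactness of $K$, these patch together on a neighborhood $W$ of $K$. By part 2 of the lemma, $f$ is a Morse-Bott function along $K$, with index $q$.

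By the Morse-Bott lemma, a neighborhood $W_0$ of $K$ is identified with a neighborhood of the zero section in a bundle $V^-\oplus V^+$ over $K$, where $V^-$ has rank $q$ and
\[
f=c-|z^-|^2+|z^+|^2 .
\]
This gives \eqref{loj} with $\beta=1/2$, and hence (T). Projection onto $V^-$ sends $W_0\cap\{f<c\}$ into the complement of the zero section. Let $\sigma$ be a small disc about the origin in the fiber $V^-_{w_0}$, for any $w_0\in K$. The Thom class of $V^-$ with $\Z/2\Z$ coefficients is nonzero on $\sigma$. This proves (L), with any $\delta_0>0$.\qed

\begin{thebibliography}{99}

\bibitem{ABO} G. Alberti, S. Baldo and G. Orlandi, Variational convergence for functionals of Ginzburg-Landau type, \emph{Indiana Univ. Math. J.} 54 (2005), 1411--1472.

\bibitem{AK} L. Ambrosio and B. Kirchheim, Currents in metric spaces, \emph{Acta Math.} 185 (2000).

\bibitem{BdP} M. Badran and M. del Pino, Solutions of the Ginzburg-Landau equations concentrating on codimension-2 minimal submanifolds, arXiv:2211.03131.

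\bibitem{BBO} F. Bethuel, H. Brezis and G. Orlandi, Asymptotics for the Ginzburg-Landau equation in arbitrary dimensions, \emph{J. Funct. Anal.} 186 (2001).

\bibitem{BOS} F. Bethuel, G. Orlandi and D. Smets, Convergence of the parabolic Ginzburg-Landau equation to motion by mean curvature, \emph{Ann. of Math.} 163 (2006).

\bibitem{Brendle} S. Brendle, On solutions to the Ginzburg-Landau equations in higher dimensions, arXiv:math/0302070.

\bibitem{CG} R. Caju and P. Gaspar, Solutions of the Allen-Cahn equation on closed manifolds in the presence of symmetry, preprint, 2019.

\bibitem{Chang} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{Cheng} D. R. Cheng, Asymptotics for the Ginzburg-Landau equation on manifolds with boundary under homogeneous Neumann condition, arXiv:1801.03987.

\bibitem{Colinet} A. Colinet, Structural descriptions of limits of the parabolic Ginzburg-Landau equation on closed manifolds, \emph{Adv. Differential Equations} 27 (2022).

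\bibitem{CJS} A. Colinet, R. L. Jerrard and P. Sternberg, Solutions of the Ginzburg-Landau equations with vorticity concentrating near a nondegenerate geodesic, arXiv:2101.03575.

\bibitem{DP} G. De Philippis and A. Pigati, Non-degenerate minimal submanifolds as energy concentration sets: a variational approach, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2205.12389.

\bibitem{GM} D. Gromoll and W. Meyer, On differentiable functions with isolated critical points, \emph{Topology} 8 (1969).

\bibitem{IM} D. Inauen and A. Marchese, Quantitative minimality of strictly stable extremal submanifolds in a flat neighbourhood, arXiv:1709.02652.

\bibitem{JSon} R. L. Jerrard and H. M. Soner, The Jacobian and the Ginzburg-Landau energy, \emph{Calc. Var. Partial Differential Equations} 14 (2002).

\bibitem{JSt} R. L. Jerrard and P. Sternberg, Critical points via $\Gamma$-convergence: general theory and applications, \emph{J. Eur. Math. Soc.} 11 (2009).

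\bibitem{JZZ} X. Jiao, Q. Zhao and H. Zhu, Local variational properties of non-degenerate free boundary minimal hypersurfaces, arXiv:2605.25585.

\bibitem{Le} N. Q. Le, On the second inner variations of Allen-Cahn type energies and applications to local minimizers, arXiv:1408.6481.

\bibitem{LR} F.-H. Lin and T. Rivi\`ere, A quantization property for static Ginzburg-Landau vortices, \emph{Comm. Pure Appl. Math.} 54 (2001).

\bibitem{MK} J. Marx-Kuo, Second inner variations of energy and index of codimension 2 minimal submanifolds, arXiv:2307.09733.

\bibitem{Mes} J. Mesaric, Ph.D. thesis, University of Toronto.

\bibitem{MSZ} J. A. Montero, P. Sternberg and W. P. Ziemer, Local minimizers with vortices in the Ginzburg-Landau system in three dimensions, \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem{PR} F. Pacard and M. Ritor\'e, From constant mean curvature hypersurfaces to the gradient theory of phase transitions, \emph{J. Differential Geom.} 64 (2003).

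\bibitem{SS} E. Sandier and S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg-Landau, \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem{Simon83} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).

\bibitem{SimonGMT} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{Stern} D. Stern, Existence and limiting behavior of min-max solutions of the Ginzburg-Landau equations on compact manifolds, \emph{J. Differential Geom.} 118 (2021).

\bibitem{White} B. White, A strong minimax property of nondegenerate minimal submanifolds, \emph{J. Reine Angew. Math.} 457 (1994).

\end{thebibliography}

\end{document}
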